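\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Var}{Var}

\title{Scaling Limits of Higher Rank Dynamical Exclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find fixed-time scaling limits of symmetric dynamical exclusion processes with any number of colors and dynamical parameters. The two-color cases include Borodin's dynamic SSEP and Aggarwal's dynamical partial exclusion process. On the scale $T^{1/4}$, the whole configuration converges to the graph of a random measure-preserving map of the line, namely the identity plus the Stieltjes transform of a Gamma random measure. Every exponent between $1/4$ and $1/2$ also occurs. On the scale $T^{1/2}$, the limit from arbitrary initial data solves a complex viscous Burgers equation. Finally, we prove a sharp phase transition for a class of non-integrable biased shuffles. A tagged particle is diffusive with a universal non-Gaussian law when the coupling is less than one, and is subdiffusive otherwise. The models of Borodin and Aggarwal have exactly the critical coupling.
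\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a \emph{dynamical} stochastic vertex model, the local transition probabilities depend on the height function. Such models were introduced by Borodin \cite{B} and generalized by Aggarwal \cite{A}, who asked what this dependence does to the process on large scales. Both papers found an anomaly in the symmetric case. The current at time $T$ has order $T^{1/4}$ instead of $T^{1/2}$, and its limit is random, a function of a Gamma variable. Those are one-point results, for two colors, one dynamical parameter, and step initial data.

Later work produced dualities \cite{BC,GW,KZ}, a stochastic PDE limit \cite{CGM}, and hydrodynamics for a related diffusion \cite{RW}, all with one dynamical parameter. Higher rank dynamical weights were constructed in \cite{Ku,ABB}, but we know of no scaling limit for them. In this paper we address Aggarwal's question for symmetric exclusion processes of arbitrary, possibly growing, rank. There are three main results.

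The first, Theorem \ref{gamma}, identifies the object behind the exponent $1/4$. It is a random holomorphic self-map $F$ of the upper half-plane, built from a Gamma random measure, and the particle with label $y$ is found at position $F(y)$. The same theorem produces all exponents between $1/4$ and $1/2$.

The second, Theorem \ref{burgers}, gives the diffusive limit from arbitrary initial data. The limiting equation is nonlinear and nonlocal, and we solve it explicitly.

The third, Theorem \ref{shuffle}, does not require integrability. It shows that the diffusive behavior of a tagged particle is universal and ends at a sharp threshold, which is where the models of \cite{A,B} sit.

All of our results concern a single time, and we do not treat the asymmetric ($q \ne 1$) models. We begin with the third result, since it needs the least notation.

\subsection{A Biased Shuffle}

Fix $r : \Z \setminus \{0\} \to (0,\infty)$ of the form
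\begin{equation}\label{rates}
r(d) = 1 - \frac{\kappa(d)}{d}, \qquad \kappa(d) \ge 0, \qquad \lim_{|d| \to \infty} \kappa(d) = c \in (0,\infty).
\end{equation}
Place the label $\zeta_x(0) = x$ at each $x \in \Z$, and exchange the labels at $x$ and $x+1$ at rate $r(\zeta_{x+1} - \zeta_x)$. Neighbors thus prefer to be in increasing order, with a bias that decays like the inverse of their difference. Let $\mathsf{x}_T$ be the position of the label $0$ at time $T$. Throughout, $G$ is a standard Gaussian variable and $\HH$ is the open upper half-plane.

\begin{thm}\label{shuffle}
Assume \eqref{rates}.
\begin{enumerate}
\item If $c < 1$, then $\mathsf{x}_T / \sqrt{2T}$ converges in law to the probability measure $\mu_c$ with density proportional to $e^{-x^2/2} |\psi(x)|^{-2}$. Here $\psi(w) = \E[(w - G)^c]$ for $\Im w \ge 0$, with arguments taken in $[0,\pi]$.
\item If $c \ge 1$, then $\E[\mathsf{x}_T^2] = o(T)$.
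\end{enumerate}
\end{thm}

The law $\mu_c$ is the Askey--Wimp--Kerov distribution with parameter $-c$ \cite{AW,Ke,BBLS}. It is not Gaussian, and its variance is $1 - c$. For positive parameters this family describes $\beta$-ensembles at high temperature \cite{ABG,NTT}. For shuffles whose bias is bounded below, localization of the labels is known \cite{GLV}. Theorem \ref{shuffle} locates the onset of diffusion at the bias $1/d$, including the constant.

\subsection{The General Model}

The integrable models have $\kappa \equiv 1$ but allow arbitrary real labels.

\begin{definition}\label{model}
Let $I \subset \Z$ be a finite interval. A \emph{configuration} is a vector $\zeta \in \R^I$ of \emph{labels} such that $|\zeta_y - \zeta_x| \ge 1$ and $\zeta_y - \zeta_x \ne -1$ for all $x < y$. For $p \in [0,1/2]$, the \emph{update} $(x,p)$ exchanges $\zeta_x$ and $\zeta_{x+1}$ with probability
\begin{equation}\label{update}
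p \Big( 1 - \frac{1}{\zeta_{x+1} - \zeta_x} \Big).
\end{equation}
Its \emph{non-dynamical version} exchanges them with probability $p$. A \emph{model} is a finite sequence of updates, or a limit of such sequences along which the dynamical and non-dynamical transition matrices both converge.

We write $z$ for the (deterministic) initial configuration and $\zeta$ for the final one. We write $\omega(a)$ for the final position, in the non-dynamical version, of the label that starts at $a$.
\end{definition}

A \emph{color} is a maximal string of labels $v, v+1, v+2, \ldots$. By \eqref{update}, the labels of one color stay in increasing order. So the label of a particle is the height function of its color plus a constant, and these constants are the dynamical parameters. With $n$ colors, \eqref{update} is a stochastic form of the rational $A_{n-1}^{(1)}$ face weights of \cite{JMO}; compare \cite{Ku}. The labels $z_a = a/c$ give the shuffle \eqref{rates} with $\kappa \equiv c < 1$.

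\subsection{Two Degenerations}

An important quantity will be the mean non-dynamical current
\[
h = \E \, \# \{ a \le 0 : \omega(a) > 0 \}.
\]
By \emph{$\gamma$-step data} we mean the two-color configuration $z_a = a + \gamma \mathbf{1}_{a > 0}$, where $\gamma > 0$.

\subsubsection{The Dynamical Interchange Process}
Exchange neighboring labels at rate $1 - (\zeta_{x+1} - \zeta_x)^{-1}$, for time $T$. This is a model by the Trotter formula. The variance of $\omega(a) - a$ is $2T$, and $h \sim \sqrt{T/\pi}$. With $\gamma$-step data it is the dynamic SSEP of \cite{B}.

\subsubsection{The Colored Dynamical Partial Exclusion Process}
Fix a block of $m$ consecutive sites. The allowed orderings of its labels are the linear extensions of a partial order, so they are connected by adjacent exchanges. Repeating the updates $(x,1/2)$ in the block therefore resamples the ordering from the reversible law $\frac{1}{m!} \prod_{x<y} (1 + (\zeta_y - \zeta_x)^{-1})$; the normalization is \eqref{sym} below. By the same identity, the label $v$ ends up leftmost with probability
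\begin{equation}\label{leftmost}
\frac{1}{m} \prod_{v' \ne v} \Big( 1 + \frac{1}{v' - v} \Big).
\end{equation}
Now divide the sites into boxes of size $J+1$. At each of $T$ steps, resample every box and then shift the division $J$ sites to the left. Each box thus keeps one label, chosen by \eqref{leftmost}, and passes the other $J$ to the next box. The variance of $\omega(a) - a$ is asymptotic to $JT$, and $h \sim \sqrt{JT/2\pi}$.

With $\gamma$-step data, a box holds ``particles'' $v, \ldots, v + \eta - 1$ and ``holes'' $v + \Upsilon, \ldots, v + \Upsilon + J - \eta$. By \eqref{leftmost} it keeps a particle with probability $\frac{\eta}{J+1} \big( 1 + \frac{J + 1 - \eta}{\Upsilon} \big)$. This is the dynamical $(J;\gamma)$-PEP of \cite{A}.

Both processes are defined on $\Z$, and the values above refer to that case. In any bounded space-time window they agree with their restrictions to a large $I$, with probability as close to one as we like. So the theorems below apply to them.

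\subsection{Observables and Asymptotics}

Our observables are
\[
\Phi_X(u) = \Phi_X(u;\zeta) = \prod_{x \le X} \Big( 1 - \frac{1}{u - \zeta_x} \Big), \qquad u \in \C \setminus \R.
\]
The function $\Phi_X$ determines the set of labels at or to the left of $X$. Theorem \ref{exact} expresses all of its joint moments through $\omega$, for every model and every initial configuration. Theorem \ref{exactgamma} rewrites them in terms of independent Gamma variables when $z$ is increasing.

To state the asymptotic results, consider a sequence of models and a scale $L \to \infty$; we suppress the index of the sequence. We study the joint empirical measure of labels and positions,
\[
\m = \m[\zeta] = \frac{1}{L} \sum_{x} \delta_{(\zeta_x / L, \, x / L)},
\]
in the vague topology on $\R^2$. For $v \in \HH$, let $\mathcal{C}_v$ be the Cauchy law with center $\Re v$ and scale $\Im v$. For $v \in \R$, let $\mathcal{C}_v = \delta_v$. The \emph{Gamma measure} with shape $\nu$ is the random measure whose values on disjoint sets $E$ are independent Gamma variables with shapes $\nu(E)$ and rate $1$.

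\begin{thm}\label{gamma}
Let $z$ be increasing, with $z_0 = 0$ and gaps $g_b = z_{b+1} - z_b - 1 \ge 0$. Assume that $h \to \infty$ and $L = o(h)$, and that $\nu_L = h L^{-2} \sum_b g_b \delta_{b/L}$ satisfies
\begin{equation}\label{nu}
\frac{\nu_L(dy)}{1 + |y|} \longrightarrow \frac{\nu(dy)}{1 + |y|} \quad \text{weakly, as finite measures.}
\end{equation}
Assume either that $L = \sqrt{h}$, and let $M$ be the Gamma measure with shape $\nu$; or that $L / \sqrt{h} \to \infty$, and let $M = \nu$. Set
\[
F(w) = w + \int \frac{M(dy)}{y - w}.
\]
Then $\m$ converges in law to the measure $dy \, \mathcal{C}_{F(y + \ii 0)}(ds)$.
\end{thm}

The model enters only through the number $h$. The exponent $1/4$ is therefore an instance of a general rule: the scale of the random limit is the square root of the non-dynamical current. A Gamma measure is purely atomic, even if $\nu$ is diffuse. So when $L = \sqrt{h}$, the function $F$ is real almost everywhere on $\R$, and the limit lives on its graph. Maps of this form preserve Lebesgue measure, as was shown by Boole for finitely many atoms and by Letac \cite{Le} in general.

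\begin{cor}\label{corners}
Fix $y_1 < \cdots < y_n$ and $\gamma_1, \ldots, \gamma_n > 0$. Let $L = \sqrt{h} \to \infty$, and let $z$ be increasing with $z_0 = 0$, its only nonzero gaps being $g_{\lfloor y_i L \rfloor} = \gamma_i$. Number the colors $0, \ldots, n$ in increasing order. Let $\Lambda_j(s)$ be the largest label of color $j$ at a site $x \le sL$ (or the smallest label of that color, if there is none).

Then $\Lambda_j(s)/L \to \lambda_j(s)$ in law, jointly in $j$ and finitely many $s$. Here $\lambda_0(s) < \cdots < \lambda_n(s)$ are the eigenvalues of
\[
\begin{pmatrix} \operatorname{diag}(y_i) & (\sqrt{\chi_i}) \\ (\sqrt{\chi_i})^{\mathsf{T}} & s \end{pmatrix},
\]
and the $\chi_i$ are independent Gamma variables with shapes $\gamma_i$. For fixed $s$, these eigenvalues interlace with the $y_i$, have sum $s + \sum_i y_i$, and have density proportional to
\[
\prod_{j<k} (\lambda_k - \lambda_j) \prod_{i,j} |\lambda_j - y_i|^{\gamma_i - 1} \prod_j e^{-\lambda_j^2/2}.
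\]
\end{cor}

This is a Dixon--Anderson density. For $\gamma_i = \beta/2$ it is the transition density of the Gaussian $\beta$-corners process \cite{FR}, conditioned on the trace. For $n = 1$ and $y_1 = 0$, the rescaled current converges to $-\lambda_0(s) = \sqrt{s^2/4 + \chi_1} - s/2$. At a single $s$, this is the limit found in \cite{A,B}.

\begin{example}
Let $0 < \alpha < 1$ and $z_a = a + \operatorname{sgn}(a) |a|^{\alpha}$. Then \eqref{nu} holds with $L = h^{1/(2-\alpha)}$ and $\nu(dy) = \alpha |y|^{\alpha - 1} dy$. For the two processes above, $L$ has order $T^{1/(4 - 2\alpha)}$, so every exponent in $(1/4,1/2)$ occurs. Given a label, its limiting position has a non-degenerate Cauchy law.
\end{example}

We turn to the diffusive scale. Say that $\Psi : \R \times \HH \to \C \setminus \{0\}$ \emph{represents} a measure $\m$ on $\R^2$ if
\begin{equation}\label{represent}
\int_{\R} \frac{\m(dy \times (s,s'])}{y - w} = \log \frac{\Psi(s',w)}{\Psi(s,w)} \qquad \text{for all } s < s' \text{ and } w \in \HH,
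\end{equation}
where the logarithm has imaginary part in $[0,\pi]$.

\begin{thm}\label{burgers}
Fix $t > 0$. Assume that $I/L$ exhausts $\R$, that $\max_a \E |\omega(a) - a|^4 = O(L^4)$, and that $(\omega(a) - a)/L \to \sqrt{t} \, G$ in law whenever $a = O(L)$. Let $z$ be any configurations such that $\m[z]$ converges to some $\m_0$, and let $\Psi_0$ represent $\m_0$, with $\Psi_0(0,\cdot) = 1$. Then $\m[\zeta]$ converges in probability to the measure represented by
\[
\Psi_t(s,w) = \E \, \Psi_0(s + \sqrt{t} \, G, w).
\]
\end{thm}

The function $U = \partial_s \log \Psi_t$ is the Stieltjes transform of the distribution of labels at position $s$. For each $w$, it solves $\partial_t U = \frac{1}{2} \partial_s^2 U + U \partial_s U$.

\subsection{Outline}

The proofs draw on two known ideas. The first is that \eqref{update} is built from a Demazure--Lusztig operator, and that such operators permute the Bethe weight functions of \cite{TV} (rational limits of the spin Hall--Littlewood functions of \cite{BP}). Hecke algebras have been used to study exclusion processes in, for example, \cite{CGW,Bu}. The second is the microscopic Hopf--Cole transform of G\"artner \cite{Ga}, which was extended to the dynamic ASEP in \cite{CGM}. Here $\Phi_X(u)$ is such a transform for every $u$.

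In Section \ref{observables} we place the weight functions in a shuffle algebra of Feigin--Odesskii type \cite{FO}. The main new observation is that consecutive differences of $\Phi$ satisfy the relation $\rho f - f \rho = \rho^2$ in this algebra. The binomial formula for that relation (see \cite{Be}) has Gamma moments as its coefficients, and this is the source of the Gamma measure. Sections \ref{sub} and \ref{diff} deduce Theorems \ref{gamma} and \ref{burgers}.

Section \ref{nonintegrable} proves Theorem \ref{shuffle}. There the Hopf--Cole transform has an error term, carried by neighbors whose labels are close. We use the entropy method of \cite{GPV} to show that such neighbors belong to infinite clusters in equilibrium. These clusters cannot exist if $c < 1$. If $c \ge 1$, their labels must grow with slope at least one, and this forces the diffusion constant to vanish.

\section{Miscellaneous Preliminaries}

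\subsection{Notation}

We write $(g)_i = g(g+1) \cdots (g+i-1)$. This is the $i$-th moment of a Gamma variable with shape $g$, which we take to be $0$ if $g = 0$. The transposition of $x$ and $x+1$ is $\tau_x$, and $\zeta^x$ is $\zeta$ with these two entries exchanged. Constants $C$ may change from line to line and do not depend on $L$ or $T$. We will use the classical identity
\begin{equation}\label{sym}
\sum_{\sigma \in S_k} \prod_{i<j} \Big( 1 - \frac{1}{u_{\sigma(i)} - u_{\sigma(j)}} \Big) = k!.
\end{equation}
Indeed, the left side is symmetric with at most simple poles on the diagonals. So it is a polynomial, and it tends to $k!$ along generic rays.

\subsection{Stieltjes Transforms}

The intervals $[\zeta_x, \zeta_x + 1)$ are disjoint. If $E$ is their union over $X < x \le X'$, then
\begin{equation}\label{krein}
\frac{\Phi_{X'}(u)}{\Phi_X(u)} = \exp \int_E \frac{dy}{y - u}.
\end{equation}
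For $u \in \HH$, the integral has imaginary part in $[0,\pi]$. The absolute value of its real part is at most $\int_0^{X' - X} (y^2 + (\Im u)^2)^{-1/2} dy$. Hence
\begin{equation}\label{growth}
|\Phi_{X'}(u) / \Phi_X(u)|^{\pm 1} \le 1 + 2 (X' - X) / \Im u.
\end{equation}

\begin{lem}\label{continuity}
Suppose that $I/L$ exhausts $\R$. Suppose that, for some deterministic $N_L(w) \ne 0$, the functions $\Phi_{\lfloor sL \rfloor}(Lw;\zeta) / N_L(w)$ on $\R \times \HH$ converge in finite-dimensional distributions to a continuous, nowhere vanishing $\Psi(s,w)$. Then $\Psi$ represents a unique measure, and $\m[\zeta]$ converges to it in law.
\end{lem}

\begin{proof}
The measures $\m$ lie in a vaguely compact set, and both marginals of any limit point are bounded by Lebesgue measure. Take $u = Lw$, $X = \lfloor sL \rfloor$, and $X' = \lfloor s'L \rfloor$. The integral in \eqref{krein} then differs by $O(1/L)$ from the left side of \eqref{represent}. That side passes to vague limits, since $(y-w)^{-1}$ vanishes at infinity and the mass of the strip is bounded. So any joint subsequential limit of $\m$ and $\Phi/N_L$ satisfies \eqref{represent} on a countable dense set of $(s,s',w)$, and hence everywhere. Stieltjes inversion shows that \eqref{represent} determines the measure.
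\end{proof}

\subsection{Non-dynamical Currents}

For $X \in I$, set $\epsilon_a = \mathbf{1}_{\omega(a) \le X}$ and
\[
A = \{ a \le X : \omega(a) > X \}, \qquad B = \{ a > X : \omega(a) \le X \}, \qquad H_X = |A| = |B|.
\]
Then $|H_{X+1} - H_X| \le 1$ and $\E H_0 = h$. For a sequence of updates $(x_1,p_1), \ldots, (x_m,p_m)$ we have
\begin{equation}\label{omega}
\omega^{-1} = \tau_{x_1}^{e_1} \cdots \tau_{x_m}^{e_m},
\end{equation}
where the $e_i$ are independent Bernoulli variables with means $p_i$. The next lemma is Liggett's inequality \cite[Section VIII.1]{Li} in our setting.

\begin{lem}\label{negative}
For $S \subseteq I$, we have $\E \prod_{a \in S} \epsilon_a \le \prod_{a \in S} \E \epsilon_a$. Consequently, $\Var \sum_a c_a \epsilon_a \le 2 \sum_a |c_a|^2 \Var \epsilon_a$ for all $c_a \in \C$. If $h \to \infty$, then $H_0/h \to 1$ in $L^p$ for every $p < \infty$.
\end{lem}

\begin{proof}
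By \eqref{omega}, adding an update $(x,p)$ at the start exchanges $\epsilon_x$ and $\epsilon_{x+1}$ with probability $p$. If $S$ contains at most one of $x$ and $x+1$, both sides are replaced by the same convex combination of their values at $S$ and $\tau_x S$. If $S$ contains both, the left side is unchanged and the right side does not decrease. So the inequality follows by induction, and it passes to limits.

For the variance bound, split the real and imaginary parts of the $c_a$ by sign. Finally, $H_0 = \sum_{a > 0} \epsilon_a$ (with $X = 0$) has $k$-th factorial moment at most $h^k$. Hence $\Var H_0 \le h$, and each moment of $H_0/h$ is bounded.
\end{proof}

\section{Observables}\label{observables}

In this section we compute the joint moments of $\Phi_X$, first for arbitrary initial data and then for increasing initial data.

\subsection{A Shuffle Algebra}

Let $\mathcal{A}_k$ be the space of symmetric rational functions of $u_1, \ldots, u_k$. Give $\mathcal{A} = \prod_{k \ge 0} \mathcal{A}_k$ the associative product
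\[
(f f')(u_1, \ldots, u_{k+l}) = \sum_{|S| = k} f(u_S) f'(u_{S^c}) \prod_{i \in S, \, j \notin S} \Big( 1 - \frac{1}{u_i - u_j} \Big), \qquad f \in \mathcal{A}_k, \ f' \in \mathcal{A}_l.
\]
In this section, products written without arguments are taken in $\mathcal{A}$. A product indexed by a set of integers is taken in increasing order. For $f_1, \ldots, f_k \in \mathcal{A}_1$,
\begin{equation}\label{word}
(f_1 \cdots f_k)(u_1, \ldots, u_k) = \sum_{\sigma \in S_k} \prod_{i<j} \Big( 1 - \frac{1}{u_{\sigma(i)} - u_{\sigma(j)}} \Big) \prod_{j=1}^k f_j(u_{\sigma(j)}).
\end{equation}
By \eqref{sym}, for $f \in \mathcal{A}_1$ the degree $k$ part of $e^f$ is $f(u_1) \cdots f(u_k)$. So $\E \, e^{\Phi_X}$ encodes all joint moments of $\Phi_X$.

\begin{lem}\label{jordan}
Let $f \in \mathcal{A}_1$ and $\rho(u) = f(u) / (u - v)$, for a constant $v$. Then $\rho f - f \rho = \rho^2$. Moreover, any $f, \rho \in \mathcal{A}_1$ with this relation satisfy, for every $g \in \R$ and every power series $P$,
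\begin{equation}\label{binomial}
P(f + g\rho) = \sum_{i \ge 0} \frac{(g)_i}{i!} P^{(i)}(f) \rho^i, \qquad P(f - g\rho) = \sum_{i \ge 0} \frac{(g)_i}{i!} (-\rho)^i P^{(i)}(f).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{word},
\[
(\rho f - f \rho)(u_1,u_2) = -\frac{2 f(u_1) f(u_2)}{u_1 - u_2} \Big( \frac{1}{u_1 - v} - \frac{1}{u_2 - v} \Big) = 2 \rho(u_1) \rho(u_2) = \rho^2(u_1,u_2).
\]
The relation gives $\rho^i f = f \rho^i + i \rho^{i+1}$. Hence
\[
\rho^i (f + g\rho) = f \rho^i + (g+i) \rho^{i+1}, \qquad (f - g\rho) \rho^i = \rho^i f - (g+i) \rho^{i+1}.
\]
These give \eqref{binomial} for $P(x) = x^m$, by induction on $m$.
\end{proof}

\subsection{Arbitrary Initial Data}

View each $\Phi_a$ as an element of $\mathcal{A}_1$. This includes $\Phi_* = \Phi_{\min I - 1}$, which is the constant function $1$ in degree one. Set
\[
\phi_a(u) = \Phi_{a-1}(u) - \Phi_a(u) = \frac{\Phi_{a-1}(u)}{u - \zeta_a} = \frac{\Phi_a(u)}{u - \zeta_a - 1}.
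\]
Apply \eqref{binomial} with $g = -1$ and $\rho = \phi_a$, first for $f = \Phi_{a-1}$ and then for $f = \Phi_a$. This gives
\begin{equation}\label{shift}
e^{\Phi_a} = e^{\Phi_{a-1}} (1 - \phi_a), \qquad e^{\Phi_{a-1}} = (1 + \phi_a) e^{\Phi_a}.
\end{equation}

\begin{prop}\label{duality}
For $S \subseteq I$, let $\Pi_S(\zeta) = \prod_{a \in S} (1 - \phi_a)$. Then $\E \, \Pi_S(\zeta) = \E \, \Pi_{\omega^{-1} S}(z)$.
\end{prop}

\begin{proof}
The update $(x,p)$ acts on functions of $\zeta$ as $1 - p + p \mathsf{s}_x$, where
\[
(\mathsf{s}_x \varphi)(\zeta) = \varphi(\zeta) + \Big( 1 - \frac{1}{\zeta_{x+1} - \zeta_x} \Big) \big( \varphi(\zeta^x) - \varphi(\zeta) \big).
\]
By \eqref{omega}, it suffices to show that $\mathsf{s}_x \Pi_S = \Pi_{\tau_x S}$. The operator $\mathsf{s}_x$ fixes functions that are symmetric in $(\zeta_x, \zeta_{x+1})$, and it commutes with multiplication by them. Every $\Phi_a$ with $a \ne x$ is symmetric. Hence so are $\phi_a$ for $a \notin \{x,x+1\}$, the sum $\phi_x + \phi_{x+1}$, and the product $(1 - \phi_x)(1 - \phi_{x+1}) = e^{-\Phi_{x-1}} e^{\Phi_{x+1}}$. This settles the cases where $S$ contains both or neither of $x$ and $x+1$. For the other cases we compute
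\[
\mathsf{s}_x \phi_x(u) = \Phi_{x-1}(u) \Big( \frac{1}{u - \zeta_x} + \frac{\zeta_{x+1} - \zeta_x - 1}{(u - \zeta_x)(u - \zeta_{x+1})} \Big) = \phi_{x+1}(u).
\]
Since $\phi_x + \phi_{x+1}$ is fixed, we also have $\mathsf{s}_x \phi_{x+1} = \phi_x$.
\end{proof}

\begin{thm}\label{exact}
For any model, any initial configuration $z$, and any $X \in I$,
\begin{equation}\label{main}
\E \, e^{\Phi_X(\cdot;\zeta)} = \E \Big[ \prod_{a \in A} (1 + \phi_a) \; e^{\Phi_X} \prod_{a \in B} (1 - \phi_a) \Big],
\end{equation}
where the functions on the right are evaluated at $z$.
\end{thm}

\begin{proof}
Let $S = \{ a \in I : a \le X \}$. By \eqref{shift}, $e^{\Phi_X} = e^{\Phi_*} \Pi_S$. So by Proposition \ref{duality}, the left side equals $\E [ e^{\Phi_*} \prod_a (1 - \phi_a)^{\epsilon_a} ]$, evaluated at $z$. For either value of $\epsilon_a$, \eqref{shift} gives
\[
e^{\Phi_{a-1}} (1 - \phi_a)^{\epsilon_a} = (1 + \phi_a)^{1 - \epsilon_a} e^{\Phi_a}.
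\]
Apply this for $a = \min I, \ldots, X$ in turn.
\end{proof}

\subsection{Increasing Initial Data}

In the setting of Theorem \ref{gamma}, the two products in \eqref{main} are large and nearly cancel. We now carry out this cancellation exactly. Let $z$ be increasing, evaluate all functions at $z$, and set $\rho_b(u) = \phi_b(u) / (u - z_{b+1})$. Then
\begin{equation}\label{phirho}
\phi_{b+1}(u) = \phi_b(u) \Big( 1 + \frac{g_b}{u - z_{b+1}} \Big) = \phi_b(u) + g_b \rho_b(u).
\end{equation}
By Lemma \ref{jordan}, the relation $\rho_b f - f \rho_b = \rho_b^2$ holds for $f = \phi_b$. By \eqref{phirho}, it also holds for $f = \phi_{b+1}$.

Consider power series in \emph{commuting} symbols $\Phi_X$, $\phi_X$, and $\rho_b$. Let $\mathcal{N}$ be the linear map from such series to $\mathcal{A}$ that writes each monomial in the order
\[
\ldots, \ \rho_{X-2}, \ \rho_{X-1}, \ \Phi_X, \ \phi_X, \ \rho_X, \ \rho_{X+1}, \ \ldots
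\]
and then multiplies in $\mathcal{A}$. Let $\Gamma_b$ be Gamma variables with shapes $g_b$, independent of each other and of $\omega$. Set $R_a = \sum_b \Gamma_b \rho_b$, where the sum is over $\min(a,X) \le b < \max(a,X)$.

\begin{thm}\label{exactgamma}
If $z$ is increasing, then
\[
\E \, e^{\Phi_X(\cdot;\zeta)} = \E \, \mathcal{N} \Big[ e^{\Phi_X} \prod_{a \in A} \big( 1 - (1 - \phi_X) R_a \big) \prod_{a \in B} \Big( 1 - \frac{R_a}{1 - \phi_X} \Big) \Big].
\]
\end{thm}

\begin{proof}
Fix $\omega$, and write $\E_\Gamma$ for the expectation over the $\Gamma_b$. We claim that, for $b \ge X$,
\[
\prod_{a \in B, \, a \ge b} (1 - \phi_a) = \E_\Gamma \Big[ \prod_{a \in B, \, a \ge b} \Big( 1 - \phi_b - \sum_{b \le j < a} \Gamma_j \rho_j \Big) \Big],
\]
where the right side is expanded commutatively and then ordered as $\phi_b, \rho_b, \rho_{b+1}, \ldots$. This is clear for $b = \max I$. The expression for $b+1$ is a sum of terms $P(\phi_{b+1}) V$, where $V$ is an ordered word in $\rho_{b+1}, \rho_{b+2}, \ldots$. By \eqref{phirho} and the first identity in \eqref{binomial}, $P(\phi_{b+1})$ equals $\E_\Gamma P(\phi_b + \Gamma_b \rho_b)$ with $\phi_b$ placed to the left of $\rho_b$. Multiplying on the left by $1 - \phi_b$ if $b \in B$ gives the claim for $b$.

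The product over $A$ is treated in the same way, by upward induction and the second identity in \eqref{binomial}, applied to $\phi_b = \phi_{b+1} - g_b \rho_b$. We obtain
\[
\prod_{a \in A} (1 + \phi_a) = \E_\Gamma \, \mathcal{N} \prod_{a \in A} (1 + \phi_X - R_a), \qquad \prod_{a \in B} (1 - \phi_a) = \E_\Gamma \, \mathcal{N} \prod_{a \in B} (1 - \phi_X - R_a).
\]
These involve disjoint sets of the $\Gamma_b$. By \eqref{shift}, $(1 + \phi_X) e^{\Phi_X} = e^{\Phi_X} (1 - \phi_X)^{-1}$. So the bracket in \eqref{main} equals
\[
\E_\Gamma \, \mathcal{N} \Big[ e^{\Phi_X} \prod_{a \in A} \big( (1 - \phi_X)^{-1} - R_a \big) \prod_{a \in B} (1 - \phi_X - R_a) \Big].
\]
The symbols commute inside $\mathcal{N}$, and $|A| = |B|$. So we may move a factor $1 - \phi_X$ from each term of the second product to a term of the first.
\end{proof}

\section{Subdiffusive Asymptotics}\label{sub}

In this section we prove Theorem \ref{gamma} and Corollary \ref{corners}. Unless $\zeta$ is displayed, $\Phi$, $\phi$, and $\rho$ are evaluated at $z$. Each of $I \cap \Z_{\le 0}$ and $I \cap \Z_{>0}$ has at least $h$ elements, so $I/L$ exhausts $\R$. Set
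\[
Z_X(w) = \frac{\Phi_X(Lw;\zeta)}{L \, \phi_0(Lw)}, \qquad w \in \C \setminus \R.
\]

\subsection{Moments at One Site}

\begin{prop}\label{moments}
Fix $k \ge 1$ and $R > 0$. Uniformly in $|X| \le RL$ and in $w_1, \ldots, w_k$ in compact subsets of $\C \setminus \R$,
\[
\E \prod_{j=1}^k Z_X(w_j) - \E \prod_{j=1}^k \Big( F(w_j) - \frac{X}{L} \Big) \longrightarrow 0.
\]
\end{prop}

\begin{proof}
Both terms are holomorphic in each $w_j$. By Cauchy's formula on disjoint circles, we may assume that the distances $|w_i - w_j|$ are bounded below. Write $u = Lw$ and $u_j = Lw_j$.

We first record some bounds. Since $|z_b| \ge |b|$, we have $|u - z_{b+1}| \ge (L + |b|)/C$. By \eqref{nu}, $\sum_b g_b / (L + |b|) = O(L/h) = o(1)$. Together with \eqref{phirho}, this gives
\begin{equation}\label{flat}
\sup_b \Big| \frac{\phi_b(u)}{\phi_0(u)} - 1 \Big| = o(1), \qquad z_b = b + o(L) \ \text{ for } b = O(L).
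\end{equation}
For a polynomial $Q$ in the commuting symbols, define $\|Q\|$ by replacing each coefficient by its absolute value and then setting $\Phi_X = L$, $\phi_X = 1$, and $\rho_b = (L + |b|)^{-1}$. This norm is submultiplicative. By \eqref{flat} and the formula $\Phi_X(u) = (u - z_X - 1) \phi_X(u)$, each symbol $f$ satisfies $|f(u)| \le C \|f\| \, |\phi_0(u)|$. The cross factors in \eqref{word} are $1 + O(1/L)$. So, for $Q$ homogeneous of degree $k$ and $Q'$ homogeneous of degree one,
\begin{equation}\label{commutative}
\frac{|\mathcal{N}[Q](u_1, \ldots, u_k)|}{\prod_j |\phi_0(u_j)|} \le C \|Q\|, \qquad \frac{\mathcal{N}[Q'^k](u_1, \ldots, u_k)}{k! \prod_j \phi_0(u_j)} = \prod_j \frac{Q'(u_j)}{\phi_0(u_j)} + O \Big( \frac{\|Q'\|^k}{L} \Big).
\end{equation}

Next let $M_L = h L^{-2} \sum_b \Gamma_b \delta_{b/L}$. The joint cumulant of $\int f_1 \, dM_L, \ldots, \int f_m \, dM_L$ is
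\begin{equation}\label{cumulants}
(m-1)! \, (h/L^2)^{m-1} \int f_1 \cdots f_m \, d\nu_L.
\end{equation}
Set $\Sigma = \sum_b \Gamma_b / (L + |b|) = \frac{L}{h} \int \frac{M_L(dy)}{1 + |y|}$. By \eqref{nu} and \eqref{cumulants}, $\Sigma = O(L/h)$ in every $L^p$. By Lemma \ref{negative} and the bound $|H_X - H_0| \le RL$, we have $H_X/h \to 1$ in every $L^p$.

Write the bracket in Theorem \ref{exactgamma} as $\exp(Q_1 + Q_2 + \cdots)$, with $Q_m$ homogeneous of degree $m$. Then $Q_1 = \Phi_X - \sum_{a \in A \cup B} R_a$. Since $\|R_a\| \le \Sigma$, we have
\[
\|Q_1\| \le L + 2 H_X \Sigma, \qquad \|Q_m\| \le C_m H_X (\Sigma + \Sigma^m) \quad (m \ge 2).
\]
So each $\|Q_m\|$ is $O(L)$ in every $L^p$. The degree $k$ part of the exponential is $Q_1^k / k!$, plus terms that are products of at most $k-1$ of the $Q_m$. Thus \eqref{commutative} gives
\begin{equation}\label{reduced}
\E \prod_j Z_X(w_j) = \E \prod_j \frac{Q_1(u_j)}{L \phi_0(u_j)} + O(1/L).
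\end{equation}

We have $Q_1 = \Phi_X - \sum_b K_b \Gamma_b \rho_b$, where $K_b = \#\{ a \in A : a \le b \}$ for $b < X$, and $K_b = \#\{ a \in B : a > b \}$ for $b \ge X$. In both cases $H_X - |b - X| \le K_b \le H_X$. By \eqref{flat},
\[
\frac{Q_1(u)}{L \phi_0(u)} = w - \frac{X}{L} + o(1) + \frac{h}{L^2} \sum_b \Gamma_b \, \frac{K_b}{h} \, \frac{1 + o(1)}{z_{b+1}/L - w}.
\]
Fix $R' > 0$. For $|b| \le R'L$, we may replace $K_b/h$ by $1$ and $z_{b+1}$ by $b$, at a cost of $o(1)$ in $L^1$. The other terms have total $L^1$ norm at most $C \int_{|y| > R'} (1 + |y|)^{-1} \nu_L(dy)$, before or after this replacement. By \eqref{nu}, this is uniformly small for large $R'$. Hence
\[
\frac{Q_1(u)}{L \phi_0(u)} - \Big( w - \frac{X}{L} + \int \frac{M_L(dy)}{y - w} \Big) \longrightarrow 0
\]
in $L^1$. Both terms are bounded in every $L^p$, so the convergence holds in every $L^p$. Finally, by \eqref{nu} and \eqref{cumulants}, the joint cumulants of the integrals $\int (y - w_j)^{-1} M_L(dy)$ converge locally uniformly to those for $M$. Inserting this in \eqref{reduced} proves the proposition.
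\end{proof}

\subsection{Joint Convergence}

We next show that the same function $F$ appears at all sites.

\begin{lem}\label{rigid}
Let $w \in \HH$, and let $X < X'$ both be $O(L)$. Then $Z_X(w) - Z_{X'}(w) - (X' - X)/L \to 0$ in $L^2$.
\end{lem}

\begin{proof}
Let $u = Lw$ and $S = (X,X'] \cap \Z$, and set
\[
Y = Z_X(w) - Z_{X'}(w) = \frac{1}{L \phi_0(u)} \sum_{a \in S} \phi_a(u;\zeta).
\]
The degree one part of Proposition \ref{duality} and \eqref{flat} give $\E Y = |S|/L + o(1)$.

Now evaluate the degree two part at $(u,\bar{u})$ and divide by $L^2 |\phi_0(u)|^2$. By \eqref{word} and \eqref{flat}, the right side becomes $|S|^2/L^2 + o(1)$. By \eqref{word} and the Cauchy--Schwarz inequality, the left side becomes
\[
\E |Y|^2 + O \Big( L^{-2} \sum_{a \in S} \E \Big| \frac{\phi_a(u;\zeta)}{\phi_0(u)} \Big|^2 \Big).
\]
We have $|\phi_a(u;\zeta) / \phi_0(u)| \le |Z_{a-1}(w)| / \Im w$, which has bounded second moment by Proposition \ref{moments}. So the error is $O(1/L)$, and $\Var Y \to 0$.
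\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
We have $Z_X(\bar{w}) = \overline{Z_X(w)}$, and $|F(w)|$ has a finite exponential moment. So Proposition \ref{moments} implies that $Z_0 \to F$ in finite-dimensional distributions. By Lemma \ref{rigid}, $Z_{\lfloor sL \rfloor}(w) \to F(w) - s$ jointly in $(s,w)$. This limit does not vanish, as $\Im F > 0$ on $\HH$. By Lemma \ref{continuity}, $\m$ converges to the measure that it represents. Since
\[
\frac{1}{\pi} \arg \frac{F(w) - s'}{F(w) - s} = \mathcal{C}_{F(w)} \big( (s,s'] \big),
\]
Stieltjes inversion in \eqref{represent} identifies this measure as $dy \, \mathcal{C}_{F(y + \ii 0)}(ds)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corners}]
Here $F(w) = w + \sum_i \chi_i / (y_i - w)$. It increases from $-\infty$ to $\infty$ on each component of $\R \setminus \{y_i\}$. The characteristic polynomial of the matrix is $(F(w) - s) \prod_i (w - y_i)$, so the $\lambda_j(s)$ are the solutions of $F = s$.

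By Skorokhod's theorem, we may assume that $\m$ converges almost surely. For any $\varepsilon > 0$, its support then eventually contains points of color $j$ close to each of $(\lambda_j(s \pm \varepsilon), s \pm \varepsilon)$. The labels of one color are in increasing order, so $\Lambda_j(s)/L \to \lambda_j(s)$.

The density is computed as in \cite{FR}. The vector $(s, \chi_1, \ldots, \chi_n)$ is an invertible affine function of the coefficients of $\prod_j (w - \lambda_j)$. So its Jacobian in $\lambda$ is a constant multiple of $\prod_{j<k} (\lambda_k - \lambda_j)$. Moreover, $\chi_i$ is a constant multiple of $\prod_j |\lambda_j - y_i|$, and $\sum_j \lambda_j^2 = s^2 + \sum_i y_i^2 + 2 \sum_i \chi_i$. Substituting these in $\prod_i \chi_i^{\gamma_i - 1} e^{-\chi_i}$ gives the result.
\end{proof}

\section{Diffusive Asymptotics}\label{diff}

On the diffusive scale there is no cancellation in \eqref{main}, and its first two degrees suffice.

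\begin{proof}[Proof of Theorem \ref{burgers}]
Fix $s \in \R$ and $w \in \HH$, and let $X = \lfloor sL \rfloor$ and $u = Lw$. In this proof, $\Phi_a$ and $\phi_a$ denote values at $u$, divided by $\Phi_0(u;z)$. They are evaluated at $z$ unless $\zeta$ is displayed.

As in Lemma \ref{continuity}, \eqref{krein} gives $\Phi_{\lfloor yL \rfloor} \to \Psi_0(y,w)$. By \eqref{growth} and the fourth moment assumption,
\begin{equation}\label{tails}
|\phi_a| \le \frac{C}{L} \Big( 1 + \frac{|a|}{L} \Big), \qquad \Var \epsilon_a \le \PP[a \in A \cup B] \le C \Big( 1 + \frac{|a|}{L} \Big)^{-4}.
\end{equation}
In particular, $L \phi_{\lceil yL \rceil} \to -\partial_y \Psi_0(y,w)$ weak-$*$ on bounded intervals. Set
\[
Y = \Phi_X + \sum_{a \in A} \phi_a - \sum_{a \in B} \phi_a = \Phi_X + \sum_a (\mathbf{1}_{a \le X} - \epsilon_a) \phi_a, \qquad Y' = |\Phi_X| + \sum_{a \in A \cup B} |\phi_a|.
\]
We have $\E \epsilon_{\lceil yL \rceil} \to \PP[y + \sqrt{t} G \le s]$, and \eqref{tails} controls the tails of the sum. Therefore
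\[
\E Y \longrightarrow \Psi_0(s,w) - \int \big( \mathbf{1}_{y \le s} - \PP[y + \sqrt{t} G \le s] \big) \, \partial_y \Psi_0(y,w) \, dy = \Psi_t(s,w).
\]
By \eqref{tails} and Lemma \ref{negative}, $\E Y' = O(1)$, and both $Y$ and $Y'$ have variance $O(1/L)$.

The degree one part of \eqref{main} is $\E \, \Phi_X(\zeta) = \E Y$. By \eqref{word}, the degree two part at $(u,\bar{u})$ is
\[
\E |\Phi_X(\zeta)|^2 = \E |Y|^2 - \E \sum_{a \in A \cup B} |\phi_a|^2 + O \big( L^{-1} \E [Y'^2] \big) = |\E Y|^2 + O(1/L).
\]
Hence $\Phi_X(\zeta) \to \Psi_t(s,w)$ in $L^2$.

The function $\Psi_0(\cdot,w)$ is continuous and nonzero, and its argument ranges over an interval of length at most $\pi$. So it takes values in a closed half-plane, and it either stays on one boundary ray or enters the interior. In both cases its Gaussian average $\Psi_t$ is nonzero. Lemma \ref{continuity} now completes the proof.
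\end{proof}

\section{Asymptotics for the Biased Shuffle}\label{nonintegrable}

In this section we prove Theorem \ref{shuffle}. The rates \eqref{rates} are bounded, so the process on $\Z$ is given by the usual graphical construction. The sequence $(\zeta_x - x)_{x \in \Z}$ is stationary. Hence $\PP[\mathsf{x}_T = x] = \PP[\zeta_0(T) = -x]$, and it suffices to study $\zeta_0(T)$.

Write $d_x = \zeta_{x+1} - \zeta_x$. The \emph{finite system} is the process on $[-n,n]$, where $n = \lceil T^2 \rceil$. Discrepancies spread at bounded rate. So, with probability $1 - o(1)$, the finite and infinite systems agree on $[-n/2,n/2]$ throughout $[0,T]$.

\subsection{Local Equilibrium}

Let $\Z \cup \{\infty\}$ be the one-point compactification of $\Z$. The functions $r$ and $\kappa$ extend continuously, with $r(\infty) = 1$ and $\kappa(\infty) = c$. Consider the array $D_{xy} = \zeta_y - \zeta_x$ as a point of the compact space $(\Z \cup \{\infty\})^{\Z^2}$. Let $\Q$ be any limit point, as $T \to \infty$, of its law averaged over times in $[0,T]$.

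The measure $\Q$ is shift invariant. Write $x \sim y$ if $D_{xy} \ne \infty$. Under $\Q$ this is an equivalence relation, and on each class $D$ is the array of differences of distinct integers.

\begin{lem}\label{balance}
For each $x$, the measure $r(D_{x,x+1}) \, \Q$ is invariant under exchanging the indices $x$ and $x+1$.
\end{lem}

\begin{proof}
The finite system is reversible for the probability measure $\pi(\zeta) \propto \prod_{x<y} r(\zeta_x - \zeta_y)$. Since $|\log r(d)| \le C/|d|$, every state has $\pi$-probability at least $e^{-Cn \log n}$. Let $f_t$ be the density of the time $t$ law with respect to $\pi$, and set
\[
\mathcal{D}_x(t) = \sum_\zeta \pi(\zeta) \, r(d_x) \big( \sqrt{f_t(\zeta^x)} - \sqrt{f_t(\zeta)} \big)^2.
\]
The relative entropy decreases at rate at least $\sum_x \mathcal{D}_x(t)$. So $\int_0^T \sum_x \mathcal{D}_x(t) \, dt \le Cn \log n$. For bounded $\varphi$, reversibility and the Cauchy--Schwarz inequality give
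\[
\big| \E \big[ r(d_x) \big( \varphi(\zeta^x) - \varphi(\zeta) \big) \big] \big| = \Big| \sum_\zeta \pi(\zeta) r(d_x) \varphi(\zeta) \big( f_t(\zeta^x) - f_t(\zeta) \big) \Big| \le C \|\varphi\|_\infty \sqrt{\mathcal{D}_x(t)}.
\]
Let $\varphi$ be a continuous function of finitely many entries of $D$. Average this bound over $t \le T$ and over shifts of $(x,\varphi)$ by at most $n/4$. The result is $O(\sqrt{\log n / T}) = o(1)$. Passing to the infinite system, we get $\E_\Q [ r(D_{x,x+1}) (\varphi(D^x) - \varphi(D)) ] = 0$, where $D^x$ is the exchanged array. This proves the lemma.
\end{proof}

Let $\mathcal{E}$ be the event that the class of $0$ is not a singleton. When $\Q(\mathcal{E}) > 0$, write $\Q'$ and $\E'$ for probability and expectation conditioned on $\mathcal{E}$. List the nonnegative members of the class of $0$ as $0 = x_0 < x_1 < \cdots$. Set $y_j = D_{0 x_j}$ and $\xi_j = y_j - y_{j-1}$.

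\begin{lem}\label{cluster}
If $\Q(\mathcal{E}) > 0$, then the following hold under $\Q'$.
\begin{enumerate}
\item The class of $0$ is unbounded in both directions, and the shift by $x_1$ preserves $\Q'$. In particular, $(\xi_j)_{j \ge 1}$ is stationary.
\item Given $(x_j)_{j \ge 1}$, $(y_j)_{j > m}$, and the set $\{y_1, \ldots, y_m\}$, the ordering $(y_1, \ldots, y_m)$ has law proportional to $\prod_{1 \le i < j \le m} r(y_i - y_j)$.
\item Given $\xi_1$, the sequence $(\mathbf{1}_{0 \sim x})_{x \ge 1}$ is exchangeable.
\end{enumerate}
\end{lem}

\begin{proof}
On the event $x \not\sim x+1$ we have $r(D_{x,x+1}) = 1$. So by Lemma \ref{balance}, the restriction of $\Q$ to this event is invariant under exchanging $x$ and $x+1$. Off this event, the exchange does not alter the partition into classes. Hence the partition is exchangeable. By de Finetti's theorem, the class of $0$ is either a singleton or unbounded in both directions. The shift by $x_1$ is then a bijection of $\mathcal{E}$, up to null sets, that is piecewise a deterministic shift. This proves (1).

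Let $x \ge 1$. If exactly one of $x$ and $x+1$ is in the class of $0$, exchanging them preserves $\Q$ and $\xi_1$, and swaps the two indicators. Otherwise the indicators are equal. This proves (3).

By Lemma \ref{balance}, the measure $\Q / \prod_{1 \le x < x' \le N} r(D_{x'x})$ is invariant under permutations of $\{1, \ldots, N\}$. Fix the values of $x_1, \ldots, x_m$, take $N = x_m$, and permute $x_1, \ldots, x_m$ among themselves. Pairs from different classes contribute the factor $1$, so only the factors $r(y_i - y_j)$ change. This proves (2).
\end{proof}

\subsection{The Case \texorpdfstring{$c < 1$}{c<1}}

In this case entropy breaks up every class.

\begin{prop}\label{noclusters}
If $c < 1$, then $\Q(\mathcal{E}) = 0$. Consequently,
\begin{equation}\label{replace}
\lim_{T \to \infty} \frac{1}{T} \int_0^T \E \big[ (\kappa(d_0(t)) - c)^2 \big] \, dt = 0.
\end{equation}
\end{prop}

\begin{proof}
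Suppose that $\Q(\mathcal{E}) > 0$, and choose $\varepsilon > 0$ with $c + 2\varepsilon < 1$. Consider the law in Lemma \ref{cluster}(2). By the inequality of arithmetic and geometric means, its normalizing constant is at least $m! \prod_{i<j} \sqrt{r(y_i - y_j) r(y_j - y_i)}$. For large $|d|$ we have $\frac{1}{2} |\log (r(d)/r(-d))| \le (c + \varepsilon)/|d|$. Since the $y_i$ are distinct integers, only $O(m)$ pairs are at bounded distance, and $\sum_{i<j} |y_i - y_j|^{-1} \le m (1 + \log m)$. So each ordering has probability at most $C^m m^{(c + \varepsilon - 1) m}$.

Choose $K$ with $\Q'[|\xi_1| > K] \le \varepsilon/2$. By stationarity and Markov's inequality, with probability at least $1/2$, at most $\varepsilon m$ of $|\xi_2|, \ldots, |\xi_m|$ exceed $K$. A given set of $m$ integers has at most $m \, 2^m (2K)^m m^{\varepsilon m}$ such orderings. Hence $1/2 \le C^m m^{(c + 2\varepsilon - 1) m}$, which is false for large $m$.

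Thus $D_{01} = \infty$ almost surely under every limit point $\Q$. This gives \eqref{replace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shuffle}(1)]
Let $L = \sqrt{2T}$, $w \in \HH$, and $u = Lw$. Set $f(i) = 1 - c/(u - i)$. In the finite system, define
\[
\Phi_x(t) = \prod_{-n \le y \le x} f(\zeta_y(t)) \Big/ \prod_{-n \le y \le 0} f(y), \qquad -n-1 \le x \le n.
\]
The two endpoint values are constant in time. Let $\mathcal{L}$ be the generator and $\Delta$ the discrete Laplacian. For interior $x$, direct calculation gives
\[
\mathcal{L} \Phi_x = -\frac{c \, (d_x - \kappa(d_x)) \, \Phi_{x-1}}{(u - \zeta_x)(u - \zeta_{x+1})}, \qquad \Delta \Phi_x = -\frac{c \, (d_x - c) \, \Phi_{x-1}}{(u - \zeta_x)(u - \zeta_{x+1})}.
\]
Only exchanges at $(x,x+1)$ change $\Phi_x$, and they change it by $O(|\Phi_x|/L)$. So
\[
d\Phi_x = (\Delta \Phi_x + e_x) \, dt + d\mathcal{M}_x, \qquad |e_x| \le C L^{-2} |\Phi_x| \, |\kappa(d_x) - c|,
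\]
where the $\mathcal{M}_x$ are orthogonal martingales with $d\langle \mathcal{M}_x, \overline{\mathcal{M}}_x \rangle \le C L^{-2} |\Phi_x|^2 dt$. Let $p_t$ be the kernel of the walk with generator $\Delta$, absorbed at the endpoints. Then
\begin{equation}\label{duhamel}
\Phi_x(t) = \sum_y p_t(x,y) \Phi_y(0) + \int_0^t \sum_{y \text{ interior}} p_{t-t'}(x,y) \big( e_y(t') \, dt' + d\mathcal{M}_y(t') \big).
\end{equation}

Let $W(x) = 1 + |x|/L$. Since $\log f(i) = c/(i - u) + O(|i - u|^{-2})$, we have
\[
|\Phi_y(0)| \le C W(y), \qquad \Phi_{\lfloor sL \rfloor}(0) \longrightarrow w^{-c} (w - s)^c.
\]
Also $\sum_y p_t(x,y) W(y)^2 \le C W(x)^2$ for $t \le T$. So by \eqref{duhamel}, the function $V(t) = \max_x \E |\Phi_x(t)|^2 / W(x)^2$ satisfies $V(t) \le C + C T^{-1} \int_0^t V$. By Gr\"onwall's inequality, $V \le C$ on $[0,T]$.

Now take $t = T$ and $x = \lfloor sL \rfloor$ in \eqref{duhamel}. For interior $y$ we have $p_t(x,y) \le C (1+t)^{-1/2}$, so the martingale term has variance $O(\sqrt{T}/L^2) = o(1)$. The term containing $e_y$ has $L^1$ norm at most
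\[
\frac{C}{T} \int_0^T \sum_y p_{T-t}(x,y) \, W(y) \, \big\| \kappa(d_y(t)) - c \big\|_{L^2} \, dt.
\]
The sites $|y| \ge n/2 - 1$ contribute $o(1)$. At the other sites we may pass to the infinite system and apply \eqref{replace}. So this term is also $o(1)$. By the central limit theorem,
\[
\Phi_{\lfloor sL \rfloor}(T) \longrightarrow w^{-c} \psi(w - s) \quad \text{in probability.}
\]
The function $\psi$ has no zeros with $\Im w \ge 0$, because $(w - G)^c$ lies in a sector of angle $c\pi < \pi$.

For $s > 0$ we have
\[
\frac{\Phi_{\lfloor sL \rfloor}(T)}{\Phi_0(T)} = \exp \Big( c \sum_{0 < x \le sL} \frac{1}{\zeta_x(T) - u} + O(1/L) \Big).
\]
The sum is bounded, and its imaginary part lies in $[0, \pi + o(1)]$. So it converges in $L^1$ to $c^{-1} \log (\psi(w-s)/\psi(w))$, with the principal logarithm. The same is then true in the infinite system. Let $S_T(w) = \E [ (\zeta_0(T)/L - w)^{-1} ]$. Taking expectations and using stationarity gives
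\[
\int_0^s S_T(w - y) \, dy \longrightarrow \frac{1}{c} \log \frac{\psi(w-s)}{\psi(w)}.
\]
The functions $S_T$ are equicontinuous, so $S_T(w) \to -\psi'(w) / (c \psi(w))$. This limit is asymptotic to $-1/w$ as $w \to \ii \infty$. Hence $\zeta_0(T)/L$ converges in law to the probability measure with this Stieltjes transform.

It remains to find the density. The formula $\psi(w) = (2\pi)^{-1/2} \int_{\R + \ii} v^c e^{-(w-v)^2/2} dv$ extends $\psi$ to an entire function. Gaussian integration by parts gives $\psi'' + w \psi' = c \psi$. So on $\R$, the Wronskian $\Im (\bar{\psi} \psi')$ is a constant multiple of $e^{-x^2/2}$. The limiting density is $-\Im (\bar{\psi} \psi') / (\pi c |\psi|^2)$, which is that of $\mu_c$. It is even, since $\psi(-x) = e^{\ii \pi c} \overline{\psi(x)}$. So $\mathsf{x}_T / L$ has the same limit.
\end{proof}

\subsection{The Case \texorpdfstring{$c \ge 1$}{c>=1}}

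Infinite classes can now exist. We show that the average of $\kappa$ along a class is the slope of its labels.

\begin{lem}\label{slope}
Suppose that $\Q(\mathcal{E}) > 0$. Let $v = \lim_{m \to \infty} m^{-1} \sum_{j \le m} \kappa(\xi_j)$, which exists by the ergodic theorem. Then $v \ge 1$ almost surely under $\Q'$.
\end{lem}

\begin{proof}
For $\theta \in \R$, set $E_j = e^{\ii \theta (y_j - jv)}$. Let $j \ge 1$. By Lemma \ref{cluster}(2), exchanging $y_j$ and $y_{j+1}$ preserves the law of $(y_i)$ weighted by $r(\xi_{j+1})$. It also preserves $v$. Therefore $\E' [ r(\xi_{j+1}) E_j (e^{\ii \theta \xi_{j+1}} - 1) ] = 0$. By \eqref{rates}, this says that
\[
\E' \big[ E_j (e^{\ii \theta \xi_{j+1}} - 1) \big] = \E' \Big[ E_j \, \kappa(\xi_{j+1}) \, \frac{e^{\ii \theta \xi_{j+1}} - 1}{\xi_{j+1}} \Big] = \ii \theta \, \E' [ E_j \kappa(\xi_{j+1}) ] + o(\theta)
\]
as $\theta \to 0$. The error is uniform in $j$, by stationarity and bounded convergence. No integrability of $\xi_1$ is needed. Since $E_{j+1} = E_j e^{\ii \theta \xi_{j+1}} e^{-\ii \theta v}$ and $v$ is bounded,
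\[
\E' [ E_{j+1} - E_j ] = \ii \theta \, \E' \big[ E_j (\kappa(\xi_{j+1}) - v) \big] + o(\theta).
\]
Fix $\tau \in \R$, take $\theta = \tau/m$, and sum over $1 \le j < m$ in blocks of a fixed length $\ell$. Within each block, $E_j$ varies by $o(1)$ in $L^1$, uniformly over blocks. Hence
\[
\limsup_{m \to \infty} \big| \E' e^{\ii \tau (y_m/m - v)} - 1 \big| \le |\tau| \, \E' \Big| \frac{1}{\ell} \sum_{j \le \ell} \kappa(\xi_j) - v \Big|.
\]
The right side tends to $0$ as $\ell \to \infty$. So $y_m/m \to v$ in probability.

We have $v \ge 0$, because $\kappa \ge 0$. Thus, for any $\varepsilon > 0$ and with probability tending to one, at least $(1 - \varepsilon) m$ of the distinct integers $y_1, \ldots, y_m$ lie in $[-\varepsilon m, (v + \varepsilon) m]$. This forces $v \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shuffle}(2)]
We first show that every limit point satisfies
\begin{equation}\label{kappaone}
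\E_\Q \, \kappa(D_{01}) \ge 1.
\end{equation}
On the event $0 \not\sim 1$ we have $\kappa(D_{01}) = c \ge 1$. This settles the case $\Q(\mathcal{E}) = 0$. Otherwise, let $\alpha = \lim_{N \to \infty} N^{-1} \sum_{x=1}^N \mathbf{1}_{0 \sim x}$, which is invariant under the shift by $x_1$. On the event $0 \sim 1$ we have $D_{01} = \xi_1$. Using Lemma \ref{cluster}(3), then Lemma \ref{cluster}(1), and then Lemma \ref{slope}, we get
\[
\E' [ \kappa(D_{01}) \mathbf{1}_{0 \sim 1} ] = \E' [ \kappa(\xi_1) \alpha ] = \E' [ v \alpha ] \ge \E' [\alpha] = \Q'[0 \sim 1].
\]
This proves \eqref{kappaone}.

At each time, $\zeta_0$ has finite moments of all orders, by the graphical construction. By stationarity, $\E d_0 = 1$, and $(\zeta_{-1}, \zeta_0)$ has the law of $(\zeta_0 - 1, \zeta_1 - 1)$. Therefore
\[
\frac{d}{dt} \E [\zeta_0^2] = \E \Big[ r(d_0) \big( \zeta_1^2 - \zeta_0^2 + (\zeta_0 - 1)^2 - (\zeta_1 - 1)^2 \big) \Big] = 2 \, \E [ d_0 \, r(d_0) ] = 2 \big( 1 - \E \kappa(d_0) \big).
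\]
It follows that
\[
\frac{\E [\mathsf{x}_T^2]}{2T} = 1 - \frac{1}{T} \int_0^T \E \kappa(d_0(t)) \, dt.
\]
By \eqref{kappaone}, every limit point of the right side is at most $0$. Hence $\E [\mathsf{x}_T^2] = o(T)$.
\end{proof}

\end{document}
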